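# Extension of Banach bundles and the strong rank condition

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In 1966 Serre [Se] asked whether a holomorphic vector bundle always extends, as a coherent sheaf, across an analytic set of codimension at least three. Trautmann proved this for isolated points, and Frisch–Guenot and Siu proved it in general:

**1.1 Theorem** ([T], [FG], [Si]). *Let $Y$ be a closed analytic subset of codimension $\ge3$ in a complex manifold $X$, and let $j:X\setminus Y\to X$ be the inclusion. If $E$ is a holomorphic vector bundle of finite rank on $X\setminus Y$, then $j_*\mathcal O(E)$ is coherent.*

By [Se], the conclusion is equivalent to the following: every point of $Y$ has a neighbourhood $V$ such that the sections over $V\setminus Y$ generate $E$ there.

Theorems A and B and the Oka principle remain true for bundles whose fibres are Banach spaces ([Bu], [Le1]). There are also substitutes for coherent sheaves in infinite rank: the Banach coherent sheaves of [Le1] and the cohesive sheaves of [LP]. So Serre's problem makes sense in infinite rank. To my knowledge that case has not been decided, although I know of no place where it is stated as a conjecture.

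We show that the answer is negative in every codimension. We then determine the structure groups for which sections still exist. For $0\le a<b\le\infty$ put
$$S(a,b)=\{z\in\mathbb C^n : a<|z|<b\}.$$

**1.2 Theorem.** *Let $n\ge2$ and let $F$ be a separable Banach space of infinite dimension. There is a holomorphic Banach bundle on $\mathbb C^n\setminus\{0\}$, with fibre $F^{n-1}$, which has no nonzero holomorphic section on any shell $S(a,b)$.*

Banach coherent sheaves and cohesive sheaves are locally quotients of trivial Banach bundles. Hence this bundle has no extension to $\mathbb C^n$ in either class.

Let $\Lambda\neq0$ be a unital complex Banach algebra. A *$\Lambda$-bundle of rank $r\ge1$* is a bundle whose fibre is the right module $\Lambda^r$ and whose transition functions are holomorphic maps to $GL_r(\Lambda)$. It is *stably trivial* if its sum with some trivial $\Lambda$-bundle is trivial as a $C^\infty$ bundle of $\Lambda$-modules.

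The ring $\Lambda$ satisfies the *strong rank condition* if there is no injective homomorphism of right modules $\Lambda^{k+1}\to\Lambda^k$ for any $k$ ([La], §1). This algebraic condition decides the existence of sections:

**1.3 Theorem.** *Let $n\ge4$ and $0<a<\rho<b$. The following are equivalent:*

*a) $\Lambda$ satisfies the strong rank condition.*

*b) For every $\Lambda$-bundle $E$ on $S(a,b)$ and every $x\in S(a,\rho)$, some holomorphic section of $E$ on $S(a,\rho)$ is nonzero at $x$.*

*c) Every $\Lambda$-bundle on $S(a,b)$ has a nonzero holomorphic section on $S(a,\rho)$.*

*The same holds for $n=3$ if b) and c) are restricted to stably trivial bundles.*

The restriction for $n=3$ is vacuous when $K_1(\Lambda)=0$ (Lemma 6.2). I do not know whether it can be removed in general.

For von Neumann algebras we can say more. If $\Lambda$ is a von Neumann algebra on a Hilbert space $\mathcal H$, the cocycle of a $\Lambda$-bundle $E$ defines a Hilbert bundle $E_{\mathcal H}$ with fibre $\mathcal H^r$. We call $E_{\mathcal H}$ *densely generated* on an open set if the values of its holomorphic sections on that set are dense in every fibre.

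**1.4 Theorem.** *Let $\Lambda$ be a finite von Neumann algebra, $n\ge3$ and $0\le a<\rho<b$. For every $\Lambda$-bundle $E$ on $S(a,b)$, the bundle $E_{\mathcal H}$ is densely generated on $S(a,\rho)$.*

In finite rank, isolated points and sets of positive dimension behave alike. In infinite rank they do not:

**1.5 Theorem.** *Let $\Lambda$ be a factor, $n\ge3$, $m\ge0$ and $Y=\{0\}\times\mathbb C^m\subset\mathbb C^{n+m}$.*

*a) Suppose that $\Lambda$ is finite-dimensional, or that $\Lambda$ is of type $\mathrm{II}_1$ and $m=0$. Let $E$ be a $\Lambda$-bundle on $U\setminus Y$, where $U$ is an open neighbourhood of $0$. Then $E_{\mathcal H}$ is densely generated on $V\setminus Y$ for some open neighbourhood $V$ of $0$.*

*b) In all other cases there is a $\Lambda$-bundle $E$ of rank $n-1$ on $\mathbb C^{n+m}\setminus Y$ such that $E_{\mathcal H}$ has no nonzero holomorphic section on $V\setminus Y$, for any connected open set $V$ meeting $Y$.*

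Thus, over a factor of type $\mathrm{II}_1$, Trautmann's theorem has an analogue, while the theorem of Frisch–Guenot and Siu fails already across a line.

The positive results rest on a replacement for the Andreotti–Grauert finiteness theorem [AG]: a closed $(0,1)$-form is exact once it satisfies finitely many $\Lambda$-linear conditions. We deduce this in Section 2 from Kohn's solution of the scalar $\bar\partial$-Neumann problem, by a perturbation argument of Kuranishi type. Another finiteness theorem for Banach bundles, with transition functions of the form identity plus compact, is due to Leiterer [Le2].

The passage from finiteness to sections in Section 3 is Grauert's argument for the Levi problem [G]. Gromov, Henkin and Shubin [GHS] combined that argument with von Neumann dimensions on coverings of pseudoconvex manifolds, and the dimension count in Section 5 follows their idea.

The counterexamples are kernels of rows $(z_1-T_1,\dots,z_n-T_n)$. For commuting operators, such a row is the last map of Taylor's Koszul complex [Ta], and the preceding map supplies sections. We take operators with independent ranges instead.

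## 2. Finiteness conditions

In this section $n\ge3$, $a<a'<\rho<b$ and $\Omega=S(a',\rho)$. For a $\Lambda$-bundle $E$ on $S(a,b)$, let $Z(E)$ be the right $\Lambda$-module of smooth $\bar\partial$-closed $E$-valued $(0,1)$-forms on $S(a,b)$.

**2.1 Proposition.** *Suppose that $E$ is stably trivial or that $n\ge4$. There are an integer $N$ and a $\Lambda$-linear map $\ell:Z(E)\to\Lambda^N$ with the following property. If $\ell(\alpha)=0$, then $\alpha|_\Omega=\bar\partial_Eu$ for a smooth section $u$ of $E$ on $\Omega$.*

### a) The scalar operators

Let $L_q$ be the Hilbert space of square integrable $(0,q)$-forms on $\Omega$. Give $\bar\partial$ its maximal domain and let $\Box_q=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$.

The Levi form of $\partial\Omega$ has $n-1$ positive eigenvalues on the outer sphere and $n-1$ negative eigenvalues on the inner one. So $\Omega$ satisfies Kohn's condition $Z(q)$ for $1\le q\le n-2$. For these $q$, the operator $\Box_q$ has compact resolvent ([FK], Ch. III).

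For $\eta>0$ let $\pi_q$ be the spectral projection of $\Box_q$ for the interval $[0,\eta^{-2}]$, and put
$$h_q=\bar\partial^*\,\Box_q^{-1}(1-\pi_q):L_q\to L_{q-1}.$$
Then $\pi_q$ has finite rank for $1\le q\le n-2$.

The operator $\bar\partial$ intertwines the functional calculi of $\Box_q$ and $\Box_{q+1}$. The spectral theorem therefore gives, for all $q\ge1$, that $\|h_q\|\le\eta$, that $\bar\partial\pi_q$ is bounded, and that $\bar\partial h_q$ is an orthogonal projection. For $\beta$ in the domain of $\bar\partial$ it also gives
$$\beta=\pi_q\beta+\bar\partial h_q\beta+h_{q+1}\bar\partial\beta,\qquad \pi_{q+1}\bar\partial\beta=\bar\partial\pi_q\beta.\tag{1}$$

Let $F=\Lambda^d$ and let $\mathcal L_q=L_q\hat\otimes F$ be the completed projective tensor product. By Lemma 6.1 its elements are $F$-valued forms, and multiplication by a smooth matrix-valued form is bounded on these spaces.

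The scalar operators act on the $\mathcal L_q$ as $\Lambda$-linear operators with the same norms. The identities (1) hold for every $\beta\in\mathcal L_q$ whose distributional derivative $\bar\partial\beta$ lies in $\mathcal L_{q+1}$, as one sees by applying continuous linear forms on $F$. For $1\le q\le n-2$, the module $\pi_q\mathcal L_q$ is free of finite rank.

### b) Stably trivial bundles

**Proof of Proposition 2.1, first case.** The assertion passes to holomorphic direct summands. So we may assume that $E$ is smoothly trivial, with fibre $F=\Lambda^d$. Then $\bar\partial_E=D=\bar\partial+A$, where $A$ is a smooth $M_d(\Lambda)$-valued $(0,1)$-form, and $D^2=0$.

Choose $\eta$ so small that $\eta\|A\|<1$ for the norms of $A:\mathcal L_0\to\mathcal L_1$ and $A:\mathcal L_1\to\mathcal L_2$. Put $e=\bar\partial h_1$, so that $e^2=e$ and $\|e\|\le1$. For $\alpha\in Z(E)$ define
$$c=(1+eAh_1)^{-1}e\alpha,\qquad u=h_1c,\qquad \beta=\alpha-Du,\qquad \ell(\alpha)=\pi_1\beta .$$
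All of these depend $\Lambda$-linearly on $\alpha$.

Since $c=e(\alpha-Ah_1c)$, we have $ec=c$. Hence $Du=c+Ah_1c\in\mathcal L_1$ and
$$e\beta=e\alpha-c-eAh_1c=0.$$
Moreover $D\beta=0$, so $\bar\partial\beta=-A\beta\in\mathcal L_2$. Now (1) gives
$$(1+h_2A)\beta=\pi_1\beta .$$
If $\ell(\alpha)=0$, it follows that $\beta=0$, that is, $\alpha=Du$. The section $u$ is smooth by Lemma 6.1. ∎

### c) Arbitrary bundles in dimension at least four

**Proof of Proposition 2.1, second case.** A finite partition of unity realizes $E$, near $\overline\Omega$, as the image of a smooth idempotent $P$ with values in some $M_d(\Lambda)$. On the trivial bundle with fibre $F=\Lambda^d$ put
$$D=\bar\partial_EP+(1-P)\bar\partial(1-P).$$
Then $D=\bar\partial+A$ for a smooth matrix-valued form $A$, and we have $DP=PD$ and $D^2P=0$.

Let $\mathcal D_q=\{c\in P\mathcal L_q : Dc\in\mathcal L_{q+1}\}$. Write $H$ for $Ph_q$ in each degree, and put
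$$\varepsilon_q=-P(Ah_q+h_{q+1}A).$$
By (1),
$$DHc+HDc=c-P\pi_qc-\varepsilon_qc\qquad(c\in\mathcal D_q,\ q=1,2).\tag{2}$$
Choose $\eta$ so that $\varepsilon_1$ and $\varepsilon_2$ have norm at most $1/4$ on $\mathcal L_1$ and $\mathcal L_2$.

Let $c\in\mathcal D_1$. The forms $DHc$, $HDc$ and $P\pi_1c$ lie in $\mathcal D_1$, hence so does $\varepsilon_1c$. Apply $D$ to (2) and compare with (2) for the closed form $Dc$. Using the second identity in (1), we obtain
$$D\varepsilon_1c=\varepsilon_2Dc+P(\pi_2A-A\pi_1)c .$$
Therefore $\|D\varepsilon_1c\|\le\frac14\|Dc\|+C\|c\|$ for some $C\ge1$. So $\varepsilon_1$ has norm at most $1/2$ on the Banach space $\mathcal D_1$, normed by $\|c\|+\|Dc\|/(4C)$.

For $\alpha\in Z(E)$ we may thus define
$$c=(1-\varepsilon_1)^{-1}\alpha\in\mathcal D_1,\qquad \ell(\alpha)=(\pi_1c,\ \pi_2Dc).$$
As $n\ge4$, the map $\ell$ takes values in a free module of finite rank.

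Suppose that $\ell(\alpha)=0$. Then (2) gives $\alpha=DHc+HDc$. Applying $D$, and using (2) in degree two, we get
$$0=DHDc=(1-\varepsilon_2)Dc .$$
Hence $Dc=0$ and $\alpha=D(Hc)$. Again $Hc$ is smooth by Lemma 6.1. ∎

## 3. Consequences for sections

### a) Extension towards the hole

**3.1 Lemma.** *Let $n\ge2$, $a<a'<\rho\le b$, and let $E$ be a holomorphic Banach bundle on $S(a,b)$. Every holomorphic section $s$ on $S(a',\rho)$ extends to $S(a,\rho)$.*

**Proof.** Let $t$ be the infimum of the radii $t'\ge a$ such that $s$ extends to $S(t',\rho)$. By the identity theorem, $s$ extends to $S(t,\rho)$.

Suppose that $t>a$. Near each point $p$ of the sphere $|z|=t$ the bundle is trivial. The local Hartogs–Levi extension theorem is proved by a Cauchy integral, so it applies to Banach-valued functions. It gives a section $s_p$ on a ball $B(p,\delta)$ which equals $s$ where $|z|>t$. By compactness we may take $\delta$ independent of $p$.

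If $B(p,\delta/3)$ meets $B(q,\delta/3)$, then $B(q,\delta/3)\subset B(p,\delta)$, and $s_p=s_q$ there by the identity theorem. So the $s_p$ glue on the smaller balls and extend $s$ across the sphere. This contradicts the choice of $t$. ∎

### b) Sections with a given value

We use Bungart's Oka principle [Bu]: on a Stein manifold, a topologically trivial holomorphic principal bundle under a complex Banach Lie group is holomorphically trivial. In particular, every $\Lambda$-bundle on a convex domain is trivial.

**3.2 Proposition.** *Let $E$ be a $\Lambda$-bundle of rank $r$ on $S(a,b)$, $n\ge3$, and assume that it is stably trivial if $n=3$. Let $a<\rho<b$ and $x\in S(a,\rho)$. There are an identification $E_x=\Lambda^r$, an integer $N$ and $\Lambda$-linear maps*
$$R_k:(\Lambda^r)^k\to\Lambda^N\qquad(k\ge1)$$
*with the following properties:*

*a) $R_k(v_1,\dots,v_{k-1},0)=R_{k-1}(v_1,\dots,v_{k-1})$.*

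*b) If $R_k(v_1,\dots,v_k)=0$, then $v_k=s(x)$ for some holomorphic section $s$ of $E$ on $S(a,\rho)$.*

**Proof.** After a unitary change of coordinates, $x=(t,0,\dots,0)$ with $t>a$. Fix $a'\in(a,t)$, and let $\ell$ and $N$ be given by Proposition 2.1 for $\Omega=S(a',\rho)$.

Trivialize $E$ on the convex set $\{|z|<b,\ \operatorname{Re}z_1>a\}$. Let $\chi$ be a smooth function which is $0$ for $\operatorname{Re}z_1\le a'$ and $1$ for $\operatorname{Re}z_1\ge(a'+t)/2$. For $v=(v_1,\dots,v_k)$ put
$$m_v=\sum_{j=1}^k\frac{v_j}{(z_1-t)^j},\qquad \alpha_v=m_v\,\bar\partial\chi .$$
Extended by zero, $\alpha_v$ belongs to $Z(E)$. Define $R_k(v)=\ell(\alpha_v)$. Property a) is clear.

If $R_k(v)=0$, then $\alpha_v=\bar\partial_Eu$ with $u$ smooth on $\Omega$. The section
$$s=(z_1-t)^k(\chi m_v-u)$$
is smooth and $\bar\partial_E$-closed on $\Omega$, and $s(x)=v_k$. It extends to $S(a,\rho)$ by Lemma 3.1. ∎

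## 4. Bundles without sections

### a) Kernel bundles

Let $\mathcal B$ be a unital Banach algebra acting continuously and unitally on a Banach space $F$. Let $n\ge2$, $m\ge0$, and let $T_1,\dots,T_n:\mathbb C^m\to\mathcal B$ be holomorphic.

Denote by $X_i$ the open set of points $(z,w)\in\mathbb C^n\times\mathbb C^m$ where $z_i-T_i(w)$ is invertible in $\mathcal B$, and put $X=\bigcup X_i$. Define
$$K=\Big\{(z,w,v)\in X\times F^n:\ \sum_i\big(z_i-T_i(w)\big)v_i=0\Big\}.$$
Over $X_i$ the equation can be solved for $v_i$, so the other coordinates trivialize $K$. Hence $K$ is a holomorphic bundle with fibre $F^{n-1}$ and transition functions in $GL_{n-1}(\mathcal B)$.

We call $T_1,\dots,T_n$ *independent* if, on every open set $W\subset\mathbb C^m$, the only holomorphic map $v:W\to F^n$ with $\sum_iT_i(w)v_i(w)\equiv0$ is $v=0$. For $m=0$ this says that the row $(T_1,\dots,T_n):F^n\to F$ is injective.

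**4.1 Lemma.** *If the $T_i$ are independent, then $K$ has no nonzero holomorphic section on any open set of the form $S(a,b)\times W\subset X$.*

**Proof.** A section is a holomorphic map $s$ to $F^n$. By Hartogs' theorem it extends to $\{|z|<b\}\times W$, and the equation $\sum(z_i-T_i)s_i=0$ persists. Expand $s=\sum_\gamma s_\gamma(w)z^\gamma$.

If $s\neq0$, choose a multi-index $\gamma$ of minimal length with $s_\gamma\not\equiv0$. The terms $z_is_i$ do not contribute to the coefficient of $z^\gamma$. So $\sum_iT_i(w)s_{\gamma,i}(w)\equiv0$, contrary to independence. ∎

### b) Banach spaces

**Proof of Theorem 1.2.** Since $F$ is separable and of infinite dimension, it has a biorthogonal system $(x_j,f_j)_{j\ge0}$ with $\|x_j\|=1$ such that the $f_j$ separate points ([LT], §1.f). For a Hilbert space one can take an orthonormal basis. Put $\epsilon_j=2^{-j}/\|f_j\|\le2^{-j}$ and
$$T_ix=\sum_{j\ge0}\epsilon_jf_j(x)\,x_{nj+i}\qquad(1\le i\le n).$$

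Since $nj+i>j$, we have $\|T_i^l\|\le2\cdot2^{-l(l-1)/2}$. So each $T_i$ has spectrum $\{0\}$, and $X=\mathbb C^n\setminus\{0\}$.

The map $(j,i)\mapsto nj+i$ is injective. If $\sum T_iv_i=0$, applying $f_{nj+i}$ therefore gives $f_j(v_i)=0$ for all $i$ and $j$, so $v=0$. Thus the $T_i$ are independent, and Lemma 4.1 applies. ∎

**Remark.** Replacing $z_i-T_i$ by $z_i-z_0T_i$ extends $K$ to $\mathbb P^n$ minus a point. Every neighbourhood of the hyperplane $z_0=0$ contains a shell. So no twist $K\otimes\mathcal O(k)$ has a nonzero section on a connected neighbourhood of that hyperplane.

### c) Banach algebras

**Proof of Theorem 1.3.** a) ⇒ b): In Proposition 3.2 choose $k$ with $rk>N$. By the strong rank condition, $R_k(v)=0$ for some $v\neq0$. Let $v_j$ be the last nonzero entry of $v$. Then $R_j(v_1,\dots,v_j)=0$, so $v_j$ is the value at $x$ of a holomorphic section.

b) ⇒ c) is clear.

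c) ⇒ a): Suppose that $\Lambda^{k+1}$ embeds in $\Lambda^k$. By induction, $\Lambda^l$ embeds in $\Lambda^k$ for every $l$. Taking $l=nk$ gives independent matrices $T_1,\dots,T_n\in M_k(\Lambda)$, acting on $F=\Lambda^k$.

After scaling we may assume that $\|T_i\|<a/\sqrt n$. Then $X$ contains $S(a,b)$, and $K$ is a $\Lambda$-bundle of rank $(n-1)k$. The row defining $K$ has a right inverse on each $X_i$, and a partition of unity gives a smooth right inverse on $X$. Hence $K\oplus\Lambda^k$ is smoothly trivial, so $K$ is stably trivial. By Lemma 4.1 it has no nonzero section on $S(a,\rho)$. ∎

## 5. The case of von Neumann algebras

We use the standard comparison theory of projections; see [Tk], Ch. V.

### a) Finite algebras

**Proof of Theorem 1.4.** By Lemma 6.2, $E$ is stably trivial. Fix $x\in S(a,\rho)$ and apply Proposition 3.2.

Let $I\subset\Lambda^r$ be the module of values at $x$ of holomorphic sections on $S(a,\rho)$. Let $q\in M_r(\Lambda)$ be the projection onto the closed span of $I\mathcal H$ in $\mathcal H^r$. If $s$ is a section of $E$ and $\xi\in\mathcal H$, then $s\xi$ is a section of $E_{\mathcal H}$. So it suffices to prove that $q=1$.

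Let $\tau$ be a normal tracial state on $\Lambda$. Extend it to matrices by summing over the diagonal. Regard $R_k$ as a matrix over $\Lambda$, and let $P_k\in M_{rk}(\Lambda)$ be the projection onto its kernel in $\mathcal H^{rk}$. By polar decomposition, $1-P_k$ is equivalent to a projection in $M_N(\Lambda)$. Hence
$$\tau(P_k)\ge rk-N.$$

Let $\sigma_k:(\Lambda^r)^k\to\Lambda^r$ be the last coordinate. The columns of $P_k$ lie in the kernel of $R_k$. By Proposition 3.2 b), the columns of $\sigma_kP_k$ lie in $I$. So the range projection of $\sigma_kP_k$ is at most $q$.

By Proposition 3.2 a), the initial projection of $\sigma_kP_k$ is $P_k-P_{k-1}$, where $P_0=0$. It follows that
$$\tau(q)\ge\tau(P_k)-\tau(P_{k-1}).$$
Summing these inequalities gives $k\,\tau(q)\ge rk-N$ for all $k$. Thus $\tau(1-q)=0$. Normal tracial states detect all nonzero positive elements of a finite von Neumann algebra, so $q=1$. ∎

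### b) Factors of type $\mathrm{II}_1$ with a parameter

In a finite factor, no operator maps the range of a projection injectively into the range of a smaller one. Holomorphic families of operators can nevertheless be injective on germs.

**5.1 Lemma.** *Let $\Lambda$ be a factor of type $\mathrm{II}_1$ on $\mathcal H$, and let $p,q$ be nonzero projections in $\Lambda$. There is an entire function $g:\mathbb C\to q\Lambda p$ with the following property. If $v$ is a holomorphic map from an open subset of $\mathbb C$ to $p\mathcal H$ and $g(w)v(w)\equiv0$, then $v=0$.*

**Proof.** Let $\tau$ be the trace. Choose orthogonal nonzero projections $q_1,q_2,\dots\le q$, and integers $m_k\ge2$ with $\tau(p)/m_k\le\tau(q_k)$. For each $k$, split $p$ into $m_k$ orthogonal projections $p_{k,j}$ of equal trace. Choose partial isometries $u_{k,j}$ with initial projection $p_{k,j}$ and final projection at most $q_k$.

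Let $\Delta_1,\Delta_2,\dots$ enumerate the discs with rational centre and radius. Pick distinct points $w_{k,1},\dots,w_{k,m_k}\in\Delta_k$, and put
$$g_k(w)=\sum_{j=1}^{m_k}\Big(\prod_{l\neq j}(w-w_{k,l})^k\Big)u_{k,j},\qquad g=\sum_{k\ge1}\delta_kg_k .$$
Here $\delta_k>0$ is chosen so that $\delta_k\|g_k(w)\|\le2^{-k}$ for $|w|\le k$. Then $g$ is entire.

Suppose that $gv\equiv0$. Multiplying by $q_k$ gives $g_kv\equiv0$ for every $k$. Let $\{|w-w_0|\le\varrho\}$ be a closed disc in the domain of $v$, and let $k$ be any of the infinitely many indices with $\Delta_k\subset\{|w-w_0|<\varrho/2\}$.

At $w_{k,j}$, the coefficient of $u_{k,j}$ in $g_k$ is nonzero, while all the other coefficients vanish to order $k$. Hence $u_{k,j}v$, and with it $p_{k,j}v$, vanishes to order at least $k$ at $w_{k,j}$. Divide by the $k$-th power of the corresponding Blaschke factor and apply the mean value inequality. This gives
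$$\|p_{k,j}v(w_0)\|^2\le4^{-k}\int_0^{2\pi}\|p_{k,j}v(w_0+\varrho e^{i\theta})\|^2\,\frac{d\theta}{2\pi}.$$
Summing over $j$, we obtain
$$\|v(w_0)\|^2\le4^{-k}\int_0^{2\pi}\|v(w_0+\varrho e^{i\theta})\|^2\,\frac{d\theta}{2\pi}.$$
Since $k$ can be arbitrarily large, $v(w_0)=0$. ∎

### c) Classification of factors

**Proof of Theorem 1.5.** a) If $\Lambda$ is finite-dimensional, use Theorem 1.1 and Theorem A. If $\Lambda$ is of type $\mathrm{II}_1$ and $m=0$, use Theorem 1.4 with $a=0$.

b) Either $\Lambda$ is infinite, or it is of type $\mathrm{II}_1$ and $m\ge1$. Write $1=\sum_{k\ge0}p_k$ as a sum of orthogonal nonzero projections. Split each $p_{k+1}$ into $n$ orthogonal nonzero projections $p_{k+1}^{(i)}$. If $\Lambda$ is infinite, we choose all these projections equivalent to $1$.

We now choose entire functions $g_{i,k}:\mathbb C^m\to p_{k+1}^{(i)}\Lambda p_k$ which are injective on germs of holomorphic maps to $p_k\mathcal H$.

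- If $\Lambda$ is infinite, take a constant partial isometry with initial projection $p_k$.
- If $\Lambda$ is of type $\mathrm{II}_1$, take the function of the first coordinate $w_1$ given by Lemma 5.1. Injectivity follows by fixing the other coordinates.

Rescale so that $\|g_{i,k}(w)\|\le2^{-k}$ for $|w|\le k$, and put $T_i=\sum_kg_{i,k}$.

For fixed $w$ there is a constant $C$ with $\|g_{i,k}(w)\|\le C2^{-k}$ for all $k$. As $T_i^l=\sum_kg_{i,k+l-1}\cdots g_{i,k}$, we get
$$\|T_i(w)^l\|\le2C^l\,2^{-l(l-1)/2}.$$
So $T_i(w)$ has spectrum $\{0\}$. The kernel bundle of Section 4, with $\mathcal B=\Lambda$ and $F=\mathcal H$, is therefore defined on $\mathbb C^{n+m}\setminus Y$. It is of the form $E_{\mathcal H}$ for a $\Lambda$-bundle $E$ of rank $n-1$.

If $\sum T_iv_i\equiv0$, applying $p_{k+1}^{(i)}$ gives $g_{i,k}\,p_kv_i\equiv0$. Hence $p_kv_i=0$ for all $i$ and $k$, and the $T_i$ are independent.

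An open set $V$ meeting $Y$ contains a nonempty set of the form $S(0,b)\times W$. By Lemma 4.1 every section vanishes there. If $V$ is connected, so is $V\setminus Y$, and the section vanishes identically. ∎

## 6. Appendix

### a) Forms with values in a Banach space

We keep the notation of Section 2.

**6.1 Lemma.** *a) The natural map from $\mathcal L_q=L_q\hat\otimes F$ to the space of Bochner square integrable $F$-valued forms is injective.*

*b) Every $F$-valued $(0,q)$-form which is smooth near $\overline\Omega$ belongs to $\mathcal L_q$. Multiplication by an operator-valued $(0,p)$-form which is smooth near $\overline\Omega$ is a bounded map $\mathcal L_q\to\mathcal L_{p+q}$.*

*c) If $u$ is a locally square integrable section of $E$ and $\bar\partial_Eu$ is smooth, then $u$ is smooth.*

**Proof.** a) Let $Q_k$ be the projection onto the first $k$ vectors of an orthonormal basis of $L_q$. If $\beta$ maps to zero, then $(Q_k\otimes1)\beta=0$ for all $k$. On the other hand, $(Q_k\otimes1)\beta\to\beta$ in the projective norm.

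b) Multiply the form by a cut-off function and expand its coefficients in Fourier series on a large cube. On $\overline\Omega$ it becomes a sum $\sum\theta_j\otimes c_j$, where the $\theta_j$ are scalar forms, the $c_j$ are constant vectors or operators, and $\sum\|\theta_j\|_\infty\|c_j\|<\infty$. Both assertions follow.

c) In a local holomorphic trivialization, $\bar\partial u$ is smooth, hence so is the Laplacian of $u$. Convolution with a parametrix of the Laplacian shows that $u$ is smooth, as in the scalar case. ∎

### b) Stable triviality

**6.2 Lemma.** *If the topological $K$-group $K_1(\Lambda)$ vanishes, then every $\Lambda$-bundle on a shell is stably trivial. This applies to all von Neumann algebras.*

**Proof.** The shell is homotopy equivalent to $S^{2n-1}$. So the stable topological class of the bundle is given by a clutching map, which defines an element of $\varinjlim_d\pi_{2n-2}(GL_d(\Lambda))$. By Bott periodicity for Banach algebras ([Bl], §9), this group is $K_1(\Lambda)$.

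If it vanishes, the sum of the bundle with a trivial one has a continuous trivialization. Since invertibility is an open condition, a sufficiently close smooth approximation is again a trivialization.

For a von Neumann algebra, polar decomposition and the Borel functional calculus show that each $GL_d(\Lambda)$ is connected. Hence $K_1(\Lambda)=0$. ∎

### c) Examples

Commutative algebras satisfy the strong rank condition ([La], §1). So do finite von Neumann algebras, by the trace estimate in Section 5 a).

Let $\Gamma$ be the free group on two generators $s,t$. Then $\ell^1(\Gamma)$ does not satisfy the condition. Indeed, the map
$$\ell^1(\Gamma)^2\to\ell^1(\Gamma),\qquad(f,g)\mapsto(s-1)f+(t-1)g$$
is the boundary map on summable $1$-chains of the Cayley tree. Summing the boundary of a chain over all vertices on one side of an edge gives, up to sign, the coefficient of that edge. So the map is injective.

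The algebra $\ell^1(\Gamma)$ maps continuously into the finite von Neumann algebra of $\Gamma$. For $n\ge3$ and $0<a<\rho<b$, Theorems 1.3 and 1.4 therefore give one cocycle on $S(a,b)$ with two opposite behaviours. Its $\ell^1$-bundle has no nonzero section on $S(a,\rho)$, while its $\ell^2$-bundle is densely generated there.
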